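\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Extending square-free words]{A short proof that square-free words over large alphabets can be extended}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A square-free word is \emph{extremal} if every insertion of one letter into it creates a square. Hong and Zhang showed that no such word exists over $17$ or more letters, and Hng and Rathke lowered this to $5$ letters with the help of a computer. We prove the theorem of Hong and Zhang, with $12$ in place of $17$, by one short double count.
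\end{abstract}
\maketitle

\section{Introduction}
We consider finite words over a finite alphabet. A block of consecutive letters in a word is called a \emph{factor}. A factor $XX$ with $X$ nonempty is a \emph{square}, and a word with no such factor is \emph{square-free}. By a classical theorem of Thue \cite{Thue}, three letters suffice to write square-free words of every length. Grytczuk, Kordulewski, and Niewiadomski \cite{GKN} asked when a square-free word can be lengthened by an insertion.

\begin{definition}
If $W=W_1W_2$, where either part may be empty, and $c$ is a letter of the alphabet, then $W_1cW_2$ is an \emph{extension} of $W$. A square-free word is \emph{extremal} if each of its extensions contains a square.
\end{definition}

Over three letters there are infinitely many extremal square-free words \cite{GKN}, and their lengths were determined by Mol and Rampersad \cite{MR}. Larger alphabets are expected to have none.

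\begin{conjecture}[\cite{GKN}, \cite{MR}]\label{conj}
If $k\ge4$, then no square-free word over an alphabet of size $k$ is extremal.
\end{conjecture}

Ter-Saakov and Zhang \cite{TZ} showed that the length of a counterexample must be at least exponential in $k$. Building on their work, Hong and Zhang \cite{HZ} proved Conjecture~\ref{conj} for $k\ge17$. They compare the squares created by two insertions through a case analysis of their relative positions, and derive separate estimates for short and long squares. Hng and Rathke \cite{HR} reached $k\ge5$ by a finer analysis of this kind, together with a computation of extremal mean cycle weights in large digraphs.

Our aim is a simple proof. We obtain the following statement, which contains the theorem of Hong and Zhang but not that of Hng and Rathke.

\begin{theorem}\label{main}
If $k\ge12$, then no square-free word over an alphabet of size $k$ is extremal.
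\end{theorem}

The idea is that an insertion which creates a square can be recovered from any suitably long factor in its half of that square, once we know the approximate size of the square and on which side of the insertion the factor lies. Each insertion has many such factors, so there are few insertions. This gives one estimate for short and long squares alike.

The plan of counting insertions by the size of the square and by the half containing the new letter, and of summing over geometric ranges, comes from \cite{HZ}. Shortest squares are also used in \cite{HR}. Our only tool is the standard fact that equal factors of a square-free word cannot overlap or touch, which also underlies the case analysis in \cite{HZ}. Recovering a repeat from a small piece of it, by extending the piece up to the first mismatch, is a familiar device in the study of maximal repetitions and gapped repeats (see \cite{KKO}, \cite{GIIKM}).

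As in \cite{HZ} and \cite{HR}, the count also applies to the \emph{nonchalant words} $G_0,G_1,\ldots$ of \cite{GKN}. Here the alphabet is ordered and $G_0$ is empty. To obtain $G_{n+1}$, one takes the rightmost place at which $G_n$ has a square-free extension, and inserts there the smallest letter that gives one.

\begin{corollary}\label{nonchalant}
Over an ordered alphabet of size $k\ge12$, the nonchalant words form an infinite sequence, and this sequence converges to an infinite word.
\end{corollary}

\section{Proof of Theorem~\ref{main}}

Let $W=w_1\cdots w_n$ be square-free. We use this hypothesis through the following fact:
\begin{equation}\label{apart}
\text{distinct occurrences in $W$ of a word of length $t$ start more than $t$ positions apart.}
\end{equation}
Indeed, if they started at $i$ and $i+d$ with $1\le d\le t$, then $w_i\cdots w_{i+2d-1}$ would be a square.

\begin{definition}
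An \emph{insertion} is a pair $(b,c)$, where $0\le b\le n$ and $c$ is a letter. It is \emph{bad} if the extension $w_1\cdots w_b\,c\,w_{b+1}\cdots w_n$ contains a square. Every such square contains the new letter, since $W$ is square-free. A bad insertion has \emph{period} $\ell$ if the shortest squares in the extension have length $2\ell$. It is \emph{left-bad} if one of these shortest squares has the new letter in its left half.
\end{definition}

A bad insertion that is not left-bad becomes left-bad when the word is reversed, so it is enough to count left-bad insertions.

For each left-bad insertion $(b,c)$, of period $\ell$, fix a shortest square $UcV\,UcV$ in which the first displayed $c$ is the new letter. Then $W$ has the factor $UV\,UcV$. Its first $U$ and first $V$, either of which may be empty, occupy integer intervals $(a,b]$ and $(b,a+\ell)$ for some $a$. Comparing them with their second copies gives
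\begin{align}
w_i&=w_{i+\ell-1} &&\text{for } i\in(a,b],\label{before}\\
c&=w_{b+\ell},\label{letter}\\
w_i&=w_{i+\ell} &&\text{for } i\in(b,a+\ell).\label{after}
\end{align}
If $\ell\ge2$, then the new letter differs from its neighbors, as otherwise $cc$ would be a shorter square.

\begin{proposition}\label{key}
Let $s\ge2$ and $L\ge2s-2$ be integers. The number of left-bad insertions with period in $[L,L+s)$ is at most
\[
\frac{2n}{L+3-2s}.
\]
\end{proposition}

\begin{proof}
Consider only left-bad insertions with period in $[L,L+s)$; these periods are at least $2$. A \emph{window} is a set of $s-1$ consecutive positions of $W$, so there are at most $n$ windows. Say that an insertion has a window as a \emph{$U$-window} if the window lies in $(a,b]$, and as a \emph{$V$-window} if it lies in $(b,a+\ell)$. Since $|U|+|V|=\ell-1$, each insertion has at least
\[
(|U|-s+2)+(|V|-s+2)\ge L+3-2s
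\]
windows of the two kinds together. It therefore suffices to show that a window is a $U$-window of at most one insertion, and a $V$-window of at most one insertion.

Suppose that $I$ is a window of the same kind for $(b,c)$ and $(b',c')$, whose parameters are $a,\ell$ and $a',\ell'$, and where $b\le b'$. The factor occupying $I$ occurs again $\ell-1$ and $\ell'-1$ positions to the right if $I$ is a $U$-window, and $\ell$ and $\ell'$ positions to the right if $I$ is a $V$-window. These two occurrences have length $s-1$ and start $|\ell-\ell'|\le s-1$ positions apart. By \eqref{apart}, we get $\ell=\ell'$.

Now suppose that $b<b'$. If $I$ is a $U$-window, then $a'<\min I\le b$, so $b+1\in(a',b']$. Hence \eqref{before} and \eqref{letter} give
\[
w_{b+1}=w_{b+\ell}=c.
\]
If $I$ is a $V$-window, then $b'<\min I<a+\ell$, so $b'\in(b,a+\ell)$. Hence \eqref{after} and \eqref{letter} give
\[
w_{b'}=w_{b'+\ell}=c'.
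\]
Either way a new letter equals one of its neighbors, which is impossible. Thus $b=b'$, and then $c=c'$ by \eqref{letter}.
\end{proof}

\begin{corollary}\label{count}
Over any alphabet, a square-free word of length $n$ has at most $34n/3$ bad insertions.
\end{corollary}

\begin{proof}
By \eqref{letter}, a left-bad insertion of a given period $\ell$ is determined by the position $b+\ell\in[1,n]$. So at most $2n$ left-bad insertions have period $1$ or $2$.

Every other period lies in $[3s-3,6s-3)$ for exactly one $s\in\{2,4,8,\ldots\}$. Applying Proposition~\ref{key} with $L=3s-3$, $4s-3$ and $5s-3$, we see that at most
\[
\frac{2n}{s}+\frac{2n}{2s}+\frac{2n}{3s}=\frac{11n}{3s}
\]
left-bad insertions have period in this range. Since $\frac12+\frac14+\frac18+\cdots=1$, there are at most $2n+11n/3=17n/3$ left-bad insertions in all. The same bound for the reversed word covers the remaining bad insertions.
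\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A square-free word of length $n$ over $k\ge12$ letters has $k(n+1)>34n/3$ insertions. By Corollary~\ref{count}, one of them gives a square-free extension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonchalant}]
By Theorem~\ref{main}, the word $G_n$ exists for every $n$, and it has length $n$. Let $(b,c)$ be the insertion that produces $G_{n+1}$. All $k(n-b)$ insertions further to the right are bad, so Corollary~\ref{count} gives $12(n-b)\le34n/3$, that is, $b\ge n/18$. Hence, for each $m$, the first $m$ letters of $G_n$ are the same for all $n\ge18m$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{GIIKM} P. Gawrychowski, T. I, S. Inenaga, D. K\"oppl, and F. Manea. \emph{Efficiently finding all maximal $\alpha$-gapped repeats}. arXiv preprint (2015). \url{https://arxiv.org/abs/1509.09237}

\bibitem{GKN} J. Grytczuk, H. Kordulewski, and A. Niewiadomski. \emph{Extremal square-free words}. Electron. J. Combin., 27(1) (2020), P1.48. \url{https://doi.org/10.37236/9264}

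\bibitem{HR} E. K. Hng and S. Rathke. \emph{No extremal square-free words over alphabets of size at least 5}. arXiv preprint (2026). \url{https://arxiv.org/abs/2608.10591}

\bibitem{HZ} L. Hong and S. Zhang. \emph{No extremal square-free words over large alphabets}. Combinatorial Theory, 2(1) (2022), \#17. \url{https://arxiv.org/abs/2107.13123}

\bibitem{KKO} R. Kolpakov, G. Kucherov, and P. Ochem. \emph{On maximal repetitions of arbitrary exponent}. arXiv preprint (2009). \url{https://arxiv.org/abs/0906.4750}

\bibitem{MR} L. Mol and N. Rampersad. \emph{Lengths of extremal square-free ternary words}. Contrib. Discrete Math., 16(1) (2021). \url{https://arxiv.org/abs/2001.11763}

\bibitem{TZ} N. Ter-Saakov and E. Zhang. \emph{Extremal pattern-avoiding words}. arXiv preprint (2020). \url{https://arxiv.org/abs/2009.10186}

\bibitem{Thue} A. Thue. \emph{\"Uber unendliche Zeichenreihen}. Norske Vid. Selsk. Skr. Mat. Nat. Kl., 7 (1906), 1--22.

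\end{thebibliography}
\end{document}
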